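\documentclass[11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,mathtools,dsfont}
\usepackage{parskip}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\A}{\mathcal A}
\newcommand{\CC}{\mathcal C}
\newcommand{\sub}{\varrho}
\newcommand{\bbo}{\mathds{1}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\exend}{\hfill\ensuremath{\Diamond}}

\begin{document}

\title[Sharp criteria for unique ergodicity]{Sharp criteria for unique ergodicity of substitutions on compact alphabets}
\author{Claude}
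\date{Autonomous unpublished manuscript}

\keywords{substitutions, infinite alphabets, positive operators, natural length functions, unique ergodicity}
\subjclass[2020]{37B10, 37A25, 47B65}

\begin{abstract}
We characterise unique ergodicity for primitive substitutions on compact Hausdorff alphabets, with no assumption of a natural length function. Let $d_n$ be the ratio of the lengths of the shortest and longest $n$-superwords. We show that a natural length function exists precisely when $\inf d_n>0$. When $\sum d_n$ diverges, unique ergodicity can be tested near a single letter, and it is automatic if the alphabet has an isolated point. This divergence condition is optimal. For alphabets with an isolated point we determine exactly when the lengths of superwords force unique ergodicity, and on the one-point compactification of the natural numbers we show that they always decide it. As an application, we exhibit a uniquely ergodic primitive substitution which has no natural length function and whose normalised substitution operator is not power bounded. This answers questions of Walton and of Ma\~nibo, Rust and Walton.
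\end{abstract}

\maketitle

\section{Introduction}\label{SEC:intro}

Substitutions on infinite compact alphabets arise in the study of automatic sequences \cite{Queffelec}, of tilings with infinite local complexity \cite{FS-ILC} and of self-induced Cantor systems \cite{DOP}. As for finite alphabets, a primitive substitution $\sub$ generates a minimal subshift $X_\sub$. However, Durand, Ormes and Petite \cite{DOP} showed that $X_\sub$ need not be uniquely ergodic, and it is a basic problem to say when it is.

Ma\~nibo, Rust and Walton \cite{MRW} approached this through the substitution operator $M$ on $C(\A)$, where $\A$ is the alphabet. Let $r$ be the spectral radius of $M$ and let $T=M/r$. Their main theorem \cite[Thm.~1.1]{MRW} states that, for primitive $\sub$, strong power convergence of $T$ implies unique ergodicity. Walton \cite[Thm.~1.1]{Walton} recently proved that strong power convergence is equivalent to unique ergodicity together with the existence of a natural length function, that is, a positive eigenfunction of $M$. He also found a primitive substitution on $\N_\infty=\N_0\cup\{\infty\}$ with neither property. He asked for a characterisation of unique ergodicity alone, and suggested that it might still be equivalent to strong power convergence \cite[Sec.~1]{Walton}.

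Our aim is to give such a characterisation and to turn it into optimal criteria. It turns out that unique ergodicity is strictly weaker than strong power convergence. For $f\in C(\A)$, put
\[
F_nf\coloneqq\frac{M^nf}{M^n\bbo},\qquad\qquad d_n\coloneqq\frac{\min_{a\in\A}|\sub^n(a)|}{\max_{a\in\A}|\sub^n(a)|}.
\]
Thus $F_nf(a)$ is the average of $f$ over the letters of $\sub^n(a)$.

\begin{theorem}\label{thm:main}
Let $\sub$ be a primitive substitution on a compact Hausdorff alphabet $\A$.
\begin{enumerate}
\item $X_\sub$ is uniquely ergodic if and only if $F_nf$ converges uniformly to a constant for every $f\in C(\A)$.
\item Suppose that $\sum_n d_n=\infty$. Then each of the following is equivalent to unique ergodicity:
\begin{enumerate}
\item for every $f\in C(\A)$, the sequence $(F_nf)$ is equicontinuous at some letter;
\item for every $f\in C(\A)$, the sequence $(F_nf)$ converges pointwise on a non-meagre set.
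\end{enumerate}
In particular, $X_\sub$ is then uniquely ergodic if $\A$ has an isolated point.
\item $T$ is strongly power convergent if and only if $X_\sub$ is uniquely ergodic and $d_n\not\to0$.
\item If $d_n$ decays exponentially, then $X_\sub$ has infinitely many ergodic measures.
\end{enumerate}
\end{theorem}

Part (1) follows from an averaging argument of a familiar kind, and the rest is built on it. Part (2) contains both \cite[Thm.~1.1]{MRW} and the criterion for equicontinuous constant length substitutions \cite[Thm.~6.18]{MRW}. For alphabets with an isolated point, the best previous sufficient condition was $\inf d_n>0$ \cite[Thm.~1.2]{Walton}. Part (4) strengthens the result of \cite[Sec.~3]{Walton} that exponential decay rules out unique ergodicity. Part (3) rests on the next theorem, which was known for primitive substitutions with an isolated point or, more generally, a letter common to all superwords of some level \cite[Thm.~1.2]{Walton}.

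\begin{theorem}\label{thm:nlf}
An irreducible substitution on a compact Hausdorff alphabet admits a natural length function if and only if $\inf_n d_n>0$.
\end{theorem}

When there is an isolated point, we can say exactly how much the lengths of superwords reveal. Consider the following growth and recurrence conditions:
\begin{align}
&\frac{|\sub^{n+1}(a)|}{|\sub^n(a)|}\longrightarrow r\quad\text{uniformly in }a\in\A,\tag{G}\label{G}\\
&\sum_{n}r^{-n}\min_{a\in\A}|\sub^n(a)|=\infty.\tag{R}\label{R}
\end{align}

\begin{theorem}\label{thm:isolated}
Let $\sub$ be a primitive substitution on a compact Hausdorff alphabet $\A$ with an isolated point.
\begin{enumerate}
\item Unique ergodicity implies \eqref{G}. Conversely, \eqref{G} and \eqref{R} imply unique ergodicity.
\item If \eqref{R} fails then, for some $k$, there is a primitive substitution $\sub_k$ on $\A\times\Z/k\Z$ which is not uniquely ergodic and has $|\sub_k^n(a,i)|=|\sub^n(a)|$ for all $n$, $a$ and $i$.
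\item If $\A=\N_\infty$, then $X_\sub$ is uniquely ergodic if and only if \eqref{G} holds, and otherwise it has infinitely many ergodic measures. In this case \eqref{R} implies \eqref{G}.
\end{enumerate}
\end{theorem}

So, within this class, the lengths force unique ergodicity precisely when \eqref{G} and \eqref{R} both hold. Finally, the two thresholds in Theorem~\ref{thm:main} cannot be moved, even on the simplest infinite alphabet.

\begin{theorem}\label{thm:sharp}
The following hold on the alphabet $\N_\infty$.
\begin{enumerate}
\item The primitive substitution
\[
0\mapsto 0\ 1,\qquad n\mapsto 0\ (n-1)\ (n-1)\ (n+1)\quad(n\geq1),\qquad \infty\mapsto0\ \infty\ \infty\ \infty
\]
is uniquely ergodic, with $d_n\asymp 1/n$ and $\|T^n\|\asymp n$. It has no natural length function.
\item For every positive, non-increasing and summable sequence $(\epsilon_n)$, there is a primitive substitution with $\epsilon_n=O(d_n)$ which is not uniquely ergodic.
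\item For every positive sequence $(\epsilon_n)$ with $\epsilon_n^{1/n}\to1$, there is a primitive substitution with $d_n=O(\epsilon_n)$ which is uniquely ergodic.
\end{enumerate}
\end{theorem}

The first example shows that unique ergodicity implies neither a natural length function nor $\inf d_n>0$, two possibilities raised in \cite[Sec.~1]{Walton}. It also gives a negative answer to the part of \cite[Question~6.14]{MRW} that asks whether $T$ must be power bounded.

Several ideas are borrowed. The cone of measures in Section~\ref{SEC:invariant} is the symbolic counterpart of the transition-consistent measures of Frank and Sadun \cite{FS-ILC}. The contraction behind Theorem~\ref{thm:main}(2) is Doeblin's, and divergent series appear in the same role for fusion tilings and Bratteli diagrams \cite{FS-fusion,BKMS}. Theorem~\ref{thm:nlf} is a multiplicative relative of the Gottschalk--Hedlund theorem, which Kornfeld and Lin \cite{KL} extended to irreducible Markov operators. Condition \eqref{R} is modelled on recurrence in the sense of Vere-Jones \cite{VJ}, which is used for substitutions on countable discrete alphabets in \cite{DFMV}. Substitutions built from random walks appear in \cite{Ferenczi,MRW,Walton}.

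The paper is organised as follows. Section~\ref{SEC:substitutions} fixes notation. Section~\ref{SEC:invariant} relates invariant measures to letter frequencies and proves parts (1), (2) and (4) of Theorem~\ref{thm:main}. Section~\ref{SEC:lengths} proves Theorem~\ref{thm:nlf} and part (3), and shows that mean ergodicity of $T$ does not imply unique ergodicity. Section~\ref{SEC:isolated} treats alphabets with isolated points, and Section~\ref{SEC:examples} constructs the examples.

\section{Substitutions and the substitution operator}\label{SEC:substitutions}

We follow the conventions of \cite{MRW}. The \emph{alphabet} $\A$ is a compact Hausdorff space, and a \emph{substitution} is a continuous map $\sub\colon\A\to\A^+=\bigsqcup_{n\geq1}\A^n$, extended to words by concatenation. We always assume that $|\sub(a)|\geq2$ for some $a$. The words $\sub^n(a)$ are the \emph{$n$-superwords}. Their subwords are \emph{generated}, and words in the closure of the set of generated words are \emph{legal}. The subshift $X_\sub\subseteq\A^\Z$ consists of the sequences whose finite subwords are all legal. We call $\sub$ uniquely ergodic when $X_\sub$ is. All measures are regular Borel measures, identified with functionals and given the weak$^*$ topology.

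\begin{definition}
The substitution $\sub$ is \emph{primitive} if, for each non-empty open $U\subseteq\A$, there is some $p$ such that every $p$-superword contains a letter of $U$. It is \emph{irreducible} if no closed set $\varnothing\neq Z\subsetneq\A$ satisfies $\sub(Z)\subseteq Z^+$.
\end{definition}

Let $E=C(\A)$. Write $K$ for the cone of non-negative functions, $K_{>0}$ for the strictly positive functions, and $K'\subset E'$ for the cone of positive measures. The \emph{substitution operator} is
\[
Mf(a)=\sum_{b\triangleleft\sub(a)}f(b),
\]
where the sum runs over the letters of $\sub(a)$ with multiplicity. Its dual is $M'$, and $M^n\bbo(a)=|\sub^n(a)|$. A \emph{natural length function} is a non-zero $\ell\in K$ with $M\ell=\lambda\ell$ for some $\lambda\geq0$. The operator $T=M/r$ is \emph{strongly power convergent} if $T^nf$ converges in $E$ for each $f\in E$. It is \emph{quasi-compact} if some power $T^n$ is at distance less than $1$ from a compact operator.

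Put
\[
m_n\coloneqq\min_{a}|\sub^n(a)|,\qquad|\sub^n|\coloneqq\max_a|\sub^n(a)|=\|M^n\|,
\]
so that $d_n=m_n/|\sub^n|$. The sequence $(m_n)$ is supermultiplicative, so $r_-\coloneqq\lim m_n^{1/n}$ exists, and $d_n^{1/n}\to r_-/r$. Both $m_{n+1}/m_n$ and $|\sub^{n+1}|/|\sub^n|$ lie in $[1,|\sub|]$. Hence \eqref{R} and the divergence of $\sum d_n$ are unaffected by replacing $\sub$ with a power.

We use the following facts from \cite[Lem.~4.23, Props.~4.11 and 4.27, Thm.~4.26]{MRW}.
\begin{itemize}
\item We have $m_n\leq r^n\leq|\sub^n|$ for all $n$.
\item If $\sub$ is primitive then it is irreducible, and each non-zero $f\in K$ has $M^pf\in K_{>0}$ for some $p$.
\item If $\sub$ is irreducible then $m_n\to\infty$, and any natural length function $\ell$ satisfies $\ell\in K_{>0}$ and $T\ell=\ell$.
\end{itemize}

\begin{lem}\label{lem:isolated}
If $\sub$ is primitive and $b$ is an isolated letter, then $|\sub^n(b)|=O(m_n)$.
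\end{lem}

\begin{proof}
Choose $p$ so that $b$ occurs in every $p$-superword. Then $|\sub^n(b)|\leq|\sub^{n+p}(a)|\leq|\sub^p|\,|\sub^n(a)|$ for all $a$.
\end{proof}

In particular, \eqref{R} can be checked on any one isolated letter.

\section{Invariant measures and letter frequencies}\label{SEC:invariant}

Throughout this section, $\sub$ is primitive.

\subsection{A characterisation of unique ergodicity}

Define
\[
\CC\coloneqq\bigcap_{n\geq0}(M')^nK',\qquad\Delta\coloneqq\{\mu\in\CC\mid\mu(\bbo)=1\}.
\]
These sets do not change when $\sub$ is replaced with a power.

\begin{lem}\label{lem:cone}
The set $\Delta$ is non-empty, compact and convex, and $M'\CC=\CC$. Moreover:
\begin{enumerate}
\item for each $f\in E$, we have $\max F_nf\downarrow\max_{\mu\in\Delta}\mu(f)$ and $\min F_nf\uparrow\min_{\mu\in\Delta}\mu(f)$;
\item each $\mu\in\Delta$ is the distribution of the letter $x_0$ under some shift-invariant probability measure on $X_\sub$.
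\end{enumerate}
\end{lem}

\begin{proof}
Let $\Delta_n$ be the set of probability measures in $(M')^nK'$. Writing $\mu=(M')^n\xi$ and $\eta=(M^n\bbo)\xi$, we see that $\Delta_n$ consists of the functionals $f\mapsto\eta(F_nf)$ with $\eta$ a probability measure. So the $\Delta_n$ are non-empty, compact, convex and decreasing, and $\max_{\mu\in\Delta_n}\mu(f)=\max F_nf$. Their intersection is $\Delta$, which gives the first claim and (1).

Clearly $M'\CC\subseteq\CC$. Let $\mu\in\CC$. Since $M'$ does not decrease the mass of a positive measure, the sets $\{\xi\in(M')^nK'\mid M'\xi=\mu\}$ are compact. They are non-empty and decreasing, so $\mu\in M'\CC$.

For (2), write $\mu(f)=\eta_n(F_nf)$ for each $n$. Let $\nu_{n,a}$ be the invariant probability measure on the periodic orbit in $\A^\Z$ obtained by repeating $\sub^n(a)$. It depends continuously on $a$, and $\nu_n=\int\nu_{n,a}\,\mathrm{d}\eta_n(a)$ is an invariant probability measure with letter distribution $\mu$. The same holds for any cluster point $\nu$ of $(\nu_n)$. If $g\geq0$ is a continuous function of $k$ consecutive letters which vanishes on legal words, then $\nu_n(g)\leq k\|g\|/m_n$, so $\nu(g)=0$. Every point outside $X_\sub$ is given a positive value by some such $g$. Hence $\nu$ is supported on $X_\sub$.
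\end{proof}

\begin{theorem}\label{thm:ratio}
The following are equivalent:
\begin{enumerate}
\item $X_\sub$ is uniquely ergodic;
\item $\Delta$ is a singleton $\{\mu\}$;
\item for each $f\in E$, the sequence $F_nf$ converges uniformly to a constant $\mu(f)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{lem:cone} shows that (1) implies (2), and that (2) and (3) are equivalent. Assume (3). Fix $g\in C(\A^k)$ and put $c=k\|g\|$. For a word $w$, let $S(w)$ be the sum of $g$ over all positions of length $k$ subwords of $w$. For any concatenation,
\begin{equation}\label{eq:almost}
\Big|S(w_1\cdots w_t)-\sum_{i=1}^tS(w_i)\Big|\leq ct.
\end{equation}
Given $\epsilon>0$, choose $j$ with $c/m_j\leq\epsilon$, and define $h\in E$ by $h(a)=S(\sub^j(a))$. The word $\sub^{n+j}(a)$ is a concatenation of $M^n\bbo(a)$ many $j$-superwords, so \eqref{eq:almost} gives
\[
\left|\frac{S(\sub^{n+j}(a))}{|\sub^{n+j}(a)|}-\frac{F_nh(a)}{F_n(M^j\bbo)(a)}\right|\leq\frac{c}{m_j}\leq\epsilon.
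\]
The second quotient converges uniformly to $\gamma=\mu(h)/\mu(M^j\bbo)$. So there is $N\geq j$ such that $\big|S(w)-\gamma|w|\big|\leq2\epsilon|w|$ for all $N$-superwords $w$.

Any generated word $w$ is a concatenation of at most $|w|/m_N$ such superwords and two end pieces of length at most $|\sub^N|$. By \eqref{eq:almost},
\[
\big|S(w)-\gamma|w|\big|\leq3\epsilon|w|+C,
\]
with $C$ independent of $w$. By continuity, this holds for all legal words. Apply it to $w=x_0\cdots x_{t-1}$, integrate against an invariant probability measure $\nu$ on $X_\sub$, and let $t\to\infty$. We obtain $|\nu(g)-\gamma|\leq3\epsilon$. As $\epsilon$ was arbitrary, all such $\nu$ agree on $g$. Functions of finitely many coordinates are dense in $C(X_\sub)$, so (1) follows.
\end{proof}

This proves Theorem~\ref{thm:main}(1). The proof used only that $m_n\to\infty$.

\subsection{Eigenmeasures}

We call a probability measure $\mu$ with $M'\mu=\lambda\mu$ a \emph{$\lambda$-eigenmeasure}. Every such measure lies in $\Delta$. The next proof is a duality argument of Collatz--Wielandt type.

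\begin{prop}\label{prop:interval}
A $\lambda$-eigenmeasure exists if and only if $r_-\leq\lambda\leq r$.
\end{prop}

\begin{proof}
If $\mu$ is a $\lambda$-eigenmeasure, then $\lambda^n=\mu(M^n\bbo)\in[m_n,|\sub^n|]$, so $r_-\leq\lambda\leq r$.

Suppose now that $\lambda>0$ has no eigenmeasure. If the subspace $(\lambda I-M)E$ were disjoint from the open cone $K_{>0}$, the Hahn--Banach theorem would give a non-zero element of $K'$ vanishing on it, and hence a $\lambda$-eigenmeasure. So there is $f\in E$ with $\lambda f-Mf\geq\bbo$.

If $f\geq0$, then $f\in K_{>0}$ and $Mf\leq(\lambda-1/\|f\|)f$. Iterating gives $r<\lambda$.

Otherwise $g=\max(-f,0)$ is a non-zero element of $K$, and $Mg\geq-Mf\geq\bbo-\lambda f$. Put $\lambda'=\lambda+1/\|g\|$. Where $g>0$ we get $Mg\geq1+\lambda g\geq\lambda'g$, and elsewhere $Mg\geq\lambda'g$ holds trivially. Choose $p$ with $h=M^pg\in K_{>0}$. Then $Mh\geq\lambda'h$, and iterating gives $r_-\geq\lambda'>\lambda$.
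\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(4)]
Exponential decay of $d_n$ means that $r_-<r$. Eigenmeasures for distinct eigenvalues are linearly independent, so $\Delta$ spans an infinite-dimensional space. By Lemma~\ref{lem:cone}(2), so do the invariant measures on $X_\sub$. By the Krein--Milman theorem, infinitely many of them are ergodic.
\end{proof}

\begin{coro}\label{cor:G}
Condition \eqref{G} holds if and only if $(T'\mu)(\bbo)=\mu(\bbo)$ for all $\mu\in\CC$. If $X_\sub$ is uniquely ergodic, then $r_-=r$ and $F_n(M^j\bbo)\to r^j$ uniformly for each $j$. In particular, \eqref{G} then holds.
\end{coro}

\begin{proof}
Condition \eqref{G} says that $F_n(M\bbo)\to r$ uniformly, so the first claim is Lemma~\ref{lem:cone}(1). If $\Delta=\{\mu\}$, then Proposition~\ref{prop:interval} shows that $r_-=r$ and $M'\mu=r\mu$. Now apply Theorem~\ref{thm:ratio}.
\end{proof}

When every letter reproduces itself, eigenmeasures account for all of $\Delta$. The proof is the extreme point argument of Choquet and Deny.

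\begin{prop}\label{prop:lazy}
Suppose that, for some $p\geq1$, every letter $a$ occurs in $\sub^p(a)$. Then $\Delta$ is the closed convex hull of the eigenmeasures of $\sub^p$.
\end{prop}

\begin{proof}
We may assume that $p=1$, so that $N=M-I$ is positive. Let $\Gamma$ be the set of sequences $(\mu_n)_{n\geq0}$ in $K'$ with $M'\mu_{n+1}=\mu_n$ and $\mu_0(\bbo)=1$. It is compact and convex. Since $M'\CC=\CC$, the map $(\mu_n)\mapsto\mu_0$ takes it onto $\Delta$.

Each $(\mu_n)\in\Gamma$ is the sum of the sequences $(\mu_{n+1})$ and $(N'\mu_{n+1})$, which are positive and satisfy the same recursion. If $(\mu_n)$ is extreme, it follows that $\mu_1$ is a positive multiple of $\mu_0$, so $\mu_0$ is an eigenmeasure. The Krein--Milman theorem completes the proof.
\end{proof}

\subsection{A local criterion}

Write $\osc_Uh=\sup_Uh-\inf_Uh$.

\begin{lem}\label{lem:doeblin}
Suppose that $\sum d_n=\infty$, and that every $p$-superword contains a letter of the set $U\subseteq\A$. If $f\in E$ and $\osc_UF_nf\leq\epsilon$ for all large $n$, then $\lim_n\osc_\A F_nf\leq\epsilon$.
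\end{lem}

\begin{proof}
By Lemma~\ref{lem:cone}, $\omega_n=\osc_\A F_nf$ decreases to a limit $\omega$. We have
\[
F_{n+p}f(a)=\sum_{b\triangleleft\sub^p(a)}\frac{|\sub^n(b)|}{|\sub^{n+p}(a)|}\,F_nf(b).
\]
The weights sum to $1$, and each is at least $cd_n$, where $c=1/|\sub^p|$. So $F_{n+p}f(a)=cd_ns+(1-cd_n)t$ for some $s\in F_nf(U)$ and $t\in[\min F_nf,\max F_nf]$. For large $n$, this gives $\omega_{n+p}\leq cd_n\epsilon+(1-cd_n)\omega_n$, and hence
\[
cd_n(\omega-\epsilon)\leq\omega_n-\omega_{n+p}.
\]
The right-hand side is summable, so $\omega\leq\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Unique ergodicity implies (a) and (b), by Theorem~\ref{thm:ratio} and Baire's theorem. For the converse, fix $f\in E$ and $\epsilon>0$. It suffices to find a non-empty open set $U$ with $\osc_UF_nf\leq3\epsilon$ for all large $n$. Indeed, primitivity and Lemma~\ref{lem:doeblin} then give $\osc_\A F_nf\to0$, so that $\Delta$ is a singleton.

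Under (a), such a set exists by definition. Under (b), the closed sets
\[
Z_N=\{a\in\A\mid|F_nf(a)-F_Nf(a)|\leq\epsilon\text{ for all }n\geq N\}
\]
cover a non-meagre set, so some $Z_N$ has non-empty interior. Take a non-empty open $U\subseteq Z_N$ with $\osc_UF_Nf\leq\epsilon$.

Finally, (a) holds trivially at an isolated letter.
\end{proof}

\section{Natural length functions and power convergence}\label{SEC:lengths}

We construct a length function from the upper and lower semicontinuous limits of $T^n\bbo$. Irreducibility forces these two limits to be proportional.

\begin{proof}[Proof of Theorem~\ref{thm:nlf}]
Suppose that $\ell$ is a natural length function. Applying $T^n$ to $\ell/\max\ell\leq\bbo\leq\ell/\min\ell$ gives $d_n\geq(\min\ell/\max\ell)^2$.

Conversely, suppose that $d_n\geq d>0$ for all $n$. As $m_n\leq r^n\leq|\sub^n|$, the functions $u_n=T^n\bbo$ take values in $[d,1/d]$. Define
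\[
h^+(a)=\inf_{U,N}\ \sup_{b\in U,\,n\geq N}u_n(b),\qquad h^-(a)=\sup_{U,N}\ \inf_{b\in U,\,n\geq N}u_n(b),
\]
where $U$ ranges over the open neighbourhoods of $a$. Then $h^+$ is upper semicontinuous, $h^-$ is lower semicontinuous, and $d\leq h^-\leq h^+\leq1/d$. The formula defining $T$ makes sense for any function on $\A$, and we claim that
\begin{equation}\label{eq:subsuper}
h^+\leq Th^+,\qquad Th^-\leq h^-.
\end{equation}
Let $\sub(a)=a_1\cdots a_k$ and $\epsilon>0$. Choose $N$ and open sets $U_i\ni a_i$ such that $u_n\leq h^+(a_i)+\epsilon$ on $U_i$ for all $n\geq N$. On the neighbourhood $\sub^{-1}(U_1\times\cdots\times U_k)$ of $a$, we then have $u_{n+1}\leq Th^+(a)+k\epsilon/r$ for all $n\geq N$. This proves the first inequality, and the second is symmetric.

The quotient $h^+/h^-$ is upper semicontinuous, so it attains its maximum $\kappa$ on a non-empty closed set $Z$. For $a\in Z$, \eqref{eq:subsuper} gives
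\[
\kappa h^-(a)=h^+(a)\leq Th^+(a)\leq\kappa\,Th^-(a)\leq\kappa h^-(a).
\]
So equality holds throughout. Equality in the middle step means that every letter of $\sub(a)$ lies in $Z$, and thus $Z=\A$ by irreducibility. Hence $h^+=\kappa h^-$ is both upper and lower semicontinuous, and $Th^+=h^+$. It is a natural length function.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
Suppose that $T$ is strongly power convergent, and let $\ell=\lim T^n\bbo$. An $r$-eigenmeasure $\mu$ has $\mu(\ell)=1$, so $\ell$ is a natural length function. Then $\inf d_n>0$, and $F_nf=T^nf/T^n\bbo$ converges everywhere. By part (2), $X_\sub$ is uniquely ergodic.

Conversely, suppose that $X_\sub$ is uniquely ergodic and that $d_n\geq d>0$ for infinitely many $n$. Apply $M^j$ to $m_n\bbo\leq M^n\bbo\leq|\sub^n|\bbo$ and divide by $M^n\bbo$, to get
\[
d_n\,M^j\bbo\leq F_n(M^j\bbo)\leq d_n^{-1}M^j\bbo.
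\]
Letting $n\to\infty$ along these values, Corollary~\ref{cor:G} gives $dr^j\leq M^j\bbo\leq r^j/d$. So $d_j\geq d^2$ for all $j$, and Theorem~\ref{thm:nlf} provides a natural length function $\ell$. By Theorem~\ref{thm:ratio},
\[
T^nf=\ell\,\frac{F_nf}{F_n\ell}\longrightarrow\frac{\mu(f)}{\mu(\ell)}\,\ell
\]
uniformly, for each $f\in E$.
\end{proof}

One might hope to weaken strong power convergence in another direction, to convergence of the Ces\`aro means of $(T^nf)$, which is called \emph{mean ergodicity}. This is not possible.

\begin{example}
By a theorem of Lehrer \cite{Lehrer}, every non-periodic ergodic automorphism is isomorphic to a minimal, uniquely ergodic and topologically mixing homeomorphism of a compact metric space. Let $S\colon\A\to\A$ be such a model of the dyadic odometer. Then $S^2$ is minimal, by mixing. Since $-1$ is a measurable eigenvalue, there is an $S^2$-invariant probability measure $\nu$ with $S_*\nu\neq\nu$. Define
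\[
\sub(a)=S(a)\ S^3(a).
\]
The word $\sub^p(a)$ contains $S^{p+2j}(a)$ for $0\leq j\leq p$, so $\sub$ is primitive. The operator $T'=\frac12(S_*+S_*^3)$ swaps $\nu$ and $S_*\nu$. Both therefore lie in $\Delta$, and $X_\sub$ is not uniquely ergodic.

On the other hand, $S_*$ preserves the set of $T'$-fixed probability measures. An extreme point $\mu$ of this set satisfies $\mu=\frac12(S_*\mu+S_*^3\mu)$ and so is $S$-invariant. Hence $T'$ fixes exactly one probability measure $\mu$. For any letters $a_n$, every cluster point of $\frac1n\sum_{j<n}(T')^j\delta_{a_n}$ is $T'$-fixed and so equals $\mu$. Thus the Ces\`aro means of $(T^nf)$ converge uniformly to $\mu(f)$, and $T$ is mean ergodic.\exend
\end{example}

\section{Alphabets with an isolated point}\label{SEC:isolated}

In this section, $\sub$ is primitive and $o\in\A$ is isolated.

\subsection{Recurrence}

After passing to a power, $o$ occurs in $\sub(a)$ for every $a$. We may then split off a rank one operator, as in the theory of Markov chains with an atom \cite{Nummelin}:
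\[
T=Q+J,\qquad Jf=r^{-1}f(o)\bbo,
\]
where $Q$ is positive. Expanding the powers of $Q+J$ gives
\begin{equation}\label{eq:expand}
T^n=Q^n+\sum_{j<n}Q^jJT^{n-1-j}=Q^n+\sum_{j<n}T^{n-1-j}JQ^j.
\end{equation}
In particular, $v_n=T^n\bbo(o)$ and $q_n=Q^n\bbo(o)$ satisfy the renewal equation
\begin{equation}\label{eq:renewal}
v_n=q_n+r^{-1}\sum_{j<n}q_jv_{n-1-j}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:isolated}(1)]
The first claim is part of Corollary~\ref{cor:G}. Assume \eqref{G} and \eqref{R}. These pass to powers, so we may use the splitting above. Let $s=r^{-1}\sum_jq_j$. If $s<1$, then summing \eqref{eq:renewal} over $n\leq N$ gives $\sum_{n\leq N}v_n\leq rs/(1-s)$ for all $N$, contrary to \eqref{R}. So $s\geq1$.

Let $\mu\in\Delta$ and $n\in\N$, and write $\mu=(T')^n\xi$ with $\xi\in\CC$. By Corollary~\ref{cor:G}, $\xi(T^i\bbo)=1$ for all $i$. For $f\in K$, the second expansion in \eqref{eq:expand} gives
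\[
\mu(f)=\xi(T^nf)\geq r^{-1}\sum_{j<n}Q^jf(o).
\]
So $\mu$ dominates the measure $r^{-1}\sum_{j\geq0}(Q')^j\delta_o$, whose mass is $s\geq1$. The two measures must be equal, so $\Delta$ is a singleton.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:isolated}(2)]
Here we do not pass to a power. Define $\sub_k(a,i)$ by attaching a label to each letter of $\sub(a)$: the label is $i+1$ if $a=o$, and $i$ otherwise. This is continuous because $o$ is isolated, and its superwords have the required lengths. We show that every sufficiently large prime $k$ works.

\emph{Primitivity.} A \emph{loop} of length $n$ is a sequence $o=a_0,a_1,\ldots,a_n=o$ in which each $a_{t+1}$ occurs in $\sub(a_t)$. Call it \emph{simple} if it has no intermediate visit to $o$. There are loops of all large lengths, so the lengths of simple loops have greatest common divisor $1$. As \eqref{R} fails, $\A\neq\{o\}$, so primitivity also gives a simple loop of length at least $2$. Hence there are simple loops of two different lengths $s$ and $t$.

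Repeating these $t$ and $s$ times, respectively, gives two loops of length $st$ which raise the label by $t$ and by $s$. Let $k>|s-t|$ be prime. Concatenating $k$ of these loops in all proportions shows that $\sub_k^{kst}(o,i)$ contains $(o,j)$ for every $j$. Every letter of $\A$ produces $o$ after a fixed number of steps, and $o$ eventually produces a letter in any given non-empty open set. It follows that $\sub_k$ is primitive.

\emph{Failure of unique ergodicity.} Let $\zeta=\exp(2\pi\sqrt{-1}/k)$ and $\chi(a,i)=\zeta^i$. The normalised operator of $\sub_k$ sends $f\chi$ to $(Wf)\chi$, for complex-valued continuous $f$ on $\A$, where
\[
Wf=Tf+(\zeta-1)\,Tf(o)\,\bbo_{\{o\}}.
\]
Note that $|W^n\bbo|\leq T^n\bbo$. Let $\mu$ be an $r$-eigenmeasure of $\sub$. Then
\[
|\mu(W^{n+1}\bbo)-\mu(W^n\bbo)|\leq|\zeta-1|\,T^{n+1}\bbo(o).
\]
Since \eqref{R} fails, $\sum_nT^n\bbo(o)<\infty$ by Lemma~\ref{lem:isolated}. So if $k$ is large, $|\mu(W^n\bbo)-1|\leq\frac12$ for all $n$.

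Suppose that $\sub_k$ were uniquely ergodic. Its letter distribution would be invariant under rotation of the labels, and so would integrate $\chi$ to $0$. By Theorem~\ref{thm:ratio}, $|W^n\bbo|/T^n\bbo\to0$ uniformly. As $\mu(T^n\bbo)=1$, this gives $\mu(W^n\bbo)\to0$, a contradiction.
\end{proof}

The same splitting sharpens Walton's result that $\inf d_n>0$ implies quasi-compactness \cite[Thm.~1.2]{Walton}. The logarithm below is optimal, by Theorem~\ref{thm:sharp}(1).

\begin{prop}\label{prop:gap}
Either $T$ is quasi-compact, or $\sum_{j<n}d_j=O(\log n)$.
\end{prop}

\begin{proof}
We may pass to a power and use the splitting. Let $u_n=T^n\bbo$, $c=1/|\sub|$ and $S_n=\sum_{j<n}d_j$. Then $Ju_n\geq r^{-n-1}m_n\geq cd_nu_{n+1}$, so $Qu_n\leq(1-cd_n)u_{n+1}$. By induction, $Q^n\bbo\leq e^{-cS_n}u_n$, and therefore $\|Q^n\|\leq e^{-cS_n}/d_n$.

By \eqref{eq:expand}, $T^n-Q^n$ has finite rank. So if $T$ is not quasi-compact, then $\|Q^n\|\geq1$ and $d_ne^{cS_n}\leq1$ for all $n$. Hence $e^{cS_{n+1}}-e^{cS_n}\leq2cd_ne^{cS_n}\leq2c$, which gives $e^{cS_n}\leq1+2cn$.
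\end{proof}

\subsection{One accumulation point}

The following result contains Theorem~\ref{thm:isolated}(3).

\begin{theorem}\label{thm:Ninfty}
Let $\sub$ be a primitive substitution on $\N_\infty$. The following are equivalent:
\begin{enumerate}
\item $X_\sub$ is uniquely ergodic;
\item $X_\sub$ has finitely many ergodic measures;
\item condition \eqref{G} holds.
\end{enumerate}
They hold whenever \eqref{R} does, and \eqref{R} is equivalent to $\sum d_n=\infty$. If there is $p\geq1$ such that every letter $a$ occurs in $\sub^p(a)$, then they are also equivalent to
\begin{enumerate}
\item[(4)] $r_-=r$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:G}, (1) implies (2), (3) and (4). If $\sum d_n=\infty$, then (1) holds by Theorem~\ref{thm:main}(2), and \eqref{R} holds because $d_n\leq r^{-n}m_n$. So assume that $\sum d_n<\infty$.

Let $L$ be the number of occurrences of $\infty$ in $\sub(\infty)$. By continuity, for all but finitely many $a$, the word $\sub(a)$ has the same length as $\sub(\infty)$ and agrees with it outside these $L$ positions. In particular $L\geq1$, since otherwise only finitely many letters would occur in $1$-superwords. Apply Lemma~\ref{lem:isolated} to the exceptional letters $a$ and to the isolated letters of $\sub(\infty)$. We get a constant $C$ with
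\[
|\sub^{n+1}|\leq L|\sub^n|+Cm_n=(L+Cd_n)|\sub^n|.
\]
Hence $|\sub^n|=O(L^n)$, while $|\sub^n(\infty)|\geq L^n$. So $r=L$ and $T$ is power bounded. Moreover $r^{-n}m_n=O(d_n)$, so \eqref{R} fails, and $T^n\bbo(b)\to0$ for each isolated $b$.

As $T^n\bbo(\infty)\geq1$, the letter $\infty$ cannot occur in $\sub(b)$ for isolated $b$. Therefore $T'$ preserves the mass that a measure gives to $\{\infty\}$. Since $T'\delta_\infty\geq\delta_\infty$, the measures $(T')^n\delta_\infty$ increase to a finite measure $\pi\in\CC$, with $T'\pi=\pi$ and $\pi(\{\infty\})=1$. Let
\[
\CC_0=\{\mu\in\CC\mid\mu(\{\infty\})=0\}.
\]
This cone is $T'$-invariant. By dominated convergence,
\begin{equation}\label{eq:dies}
\|(T')^n\mu\|=\mu(T^n\bbo)\longrightarrow0\qquad\text{for all }\mu\in\CC_0.
\end{equation}

Let $\mu\in\CC$ and $\theta=\mu(\{\infty\})$. Write $\mu=(T')^n\xi_n$ with $\xi_n\in\CC$. Then $\xi_n(\{\infty\})=\theta$, so $\mu\geq\theta(T')^n\delta_\infty$ for all $n$, and hence $\mu\geq\theta\pi$. The same argument gives $\xi_n\geq\theta\pi$. Thus $\mu-\theta\pi=(T')^n(\xi_n-\theta\pi)$ lies in $\CC_0$. We have shown that
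\begin{equation}\label{eq:split}
\CC=\{\theta\pi+\mu_0\mid\theta\geq0,\ \mu_0\in\CC_0\}.
\end{equation}
In particular, (1) holds if $\CC_0=\{0\}$.

Assume (3). By Corollary~\ref{cor:G}, $T'$ preserves total mass on $\CC$, so $\CC_0=\{0\}$ by \eqref{eq:dies}.

Assume (2). By Lemma~\ref{lem:cone}(2), $\CC$ spans a finite-dimensional space, so $\Delta\cap\CC_0$ is compact and convex. If it were non-empty, Brouwer's theorem applied to $\mu\mapsto M'\mu/\mu(M\bbo)$ would give a $\lambda$-eigenmeasure in $\CC_0$, and $\lambda<r$ by \eqref{eq:dies}. Then $r_-<r$, contrary to Theorem~\ref{thm:main}(4). So again $\CC_0=\{0\}$.

Finally, assume (4) and the hypothesis on $p$. By Proposition~\ref{prop:interval} applied to $\sub^p$, every eigenmeasure of $\sub^p$ is fixed by $(T')^p$. By \eqref{eq:dies} and \eqref{eq:split}, it is a multiple of $\pi$. Proposition~\ref{prop:lazy} now shows that $\Delta$ is a singleton.
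\end{proof}

\begin{remark}
Walton \cite{Walton} proved that the substitution on $\N_\infty$ given by $0\mapsto1\mapsto2$ and $n\mapsto0\ (n-2)\ (n+1)$ for $n\geq2$ is not uniquely ergodic. By Theorem~\ref{thm:Ninfty} and its proof, it has infinitely many ergodic measures, and its operator $T$ is power bounded.\exend
\end{remark}

\section{Examples and sharpness}\label{SEC:examples}

\subsection{Unique ergodicity without a length function}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(1)]
The letter $0$ occurs in every $1$-superword and $n$ occurs in $\sub^n(0)$, so $\sub$ is primitive. On the invariant set $\N_0$, put
\[
\ell(n)=n+1,\qquad\mu(\{n\})=2^{-n-1}.
\]
A direct check gives $M\ell=3\ell$ on $\N_0$, $M'\mu=3\mu$ and $\mu(\ell^2)=6$. Since $\ell\geq1$, we have $|\sub^k(0)|\leq M^k\ell(0)=3^k$. Since $\delta_0\leq2\mu$, we have $M^k(\ell^2)(0)\leq12\cdot3^k$. By the Cauchy--Schwarz inequality,
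\[
9^k=\big(M^k\ell(0)\big)^2\leq|\sub^k(0)|\cdot12\cdot3^k.
\]
So $3^k/12\leq|\sub^k(0)|\leq3^k$, and $m_k\asymp3^k$ by Lemma~\ref{lem:isolated}. Next,
\[
|\sub^{k+1}|\leq3|\sub^k|+|\sub^k(0)|,\qquad|\sub^{k+1}(\infty)|=3|\sub^k(\infty)|+|\sub^k(0)|,
\]
whence
\[
3^k(1+k/36)\leq|\sub^k|\leq3^k(1+k/3).
\]
Thus $r=3$, $\|T^k\|\asymp k$ and $d_k\asymp1/k$. The subshift is uniquely ergodic by Theorem~\ref{thm:main}(2), and there is no natural length function by Theorem~\ref{thm:nlf}.
\end{proof}

\subsection{The two thresholds}

Both remaining examples come from one family. Let $\A$ be the one-point compactification of the discrete set $\{x_n,y_n\mid n\in\N_0\}$, which is homeomorphic to $\N_\infty$. Given positive integers $n_1<n_2<\cdots$ and an even integer $L\geq2$, define
\[
\sub\colon\left\{
\begin{array}{rll}
x_n\ \mapsto&x_0\,(x_{n+1})^L&\text{if }n\notin\{n_1,n_2,\ldots\},\\
x_n\ \mapsto&x_0\,(x_{n+1})^{L/2}\,(y_n)^{L/2}&\text{if }n\in\{n_1,n_2,\ldots\},\\
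y_{n+1}\ \mapsto&x_0\,(y_n)^L,\\
y_0\ \mapsto&x_0,\\
\infty\ \mapsto&x_0\,\infty^L,
\end{array}\right.
\]
where exponents denote repetition. This is continuous. It is primitive, since $x_0$ occurs in every $1$-superword and eventually produces every isolated letter.

Write $M/L=Q+J$ with $Jf=L^{-1}f(x_0)\bbo$. Then $Q$ is the transition operator of a Markov chain which is killed on leaving $y_0$. Started at $x_0$, the chain moves out along the letters $x_n$ and turns back at $x_{n_k}$ with probability $2^{-k}$. In that event it reaches $y_0$ at time $2n_k+1$. Hence
\begin{equation}\label{eq:q}
q_j\coloneqq Q^j\bbo(x_0)=\sum_{k\,:\,2n_k+1\geq j}2^{-k},
\end{equation}
which does not depend on $L$. Put $u_n=L^{-n}M^n\bbo$ and $v_n=u_n(x_0)$.

\begin{lem}\label{lem:family}
Let $g\colon\N_0\to[1,\infty)$ be non-decreasing, with $g(i+j)\leq g(i)g(j)$ for all $i$ and $j$. Suppose that $G\coloneqq\sum_jq_jg(j+1)<L$. Then $\sum_nv_ng(n)<\infty$, $r=L$ and $q_n=O(d_n)$, and $X_\sub$ is not uniquely ergodic.
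\end{lem}

\begin{proof}
The expansion \eqref{eq:expand} is purely algebraic, and here it gives
\begin{equation}\label{eq:u}
u_n=Q^n\bbo+L^{-1}\sum_{j<n}v_{n-1-j}\,Q^j\bbo.
\end{equation}
Evaluate at $x_0$, multiply by $g(n)$ and sum over $n\leq N$. The partial sum $V_N=\sum_{n\leq N}v_ng(n)$ satisfies $V_N\leq G+(G/L)V_N$, which proves the first claim.

Let $A=1+L^{-1}\sum_jv_j$. Since $Q^j\bbo\leq\bbo$, with equality at $\infty$, \eqref{eq:u} shows that $u_n\leq A$ and $u_n(\infty)\uparrow A$. So $r=L$. For $n\geq1$ we also have $u_n\geq v_{n-1}/L\geq q_n/L$, so $d_n\geq q_n/(AL)$.

Finally, $Q^j\bbo(y_n)$ equals $1$ for $j\leq n$ and vanishes for $j=n+1$. By \eqref{eq:u},
\[
\frac{u_{n+1}(y_n)}{u_n(y_n)}=\frac{u_{n+1}(\infty)-1}{u_n(\infty)}\longrightarrow\frac{A-1}{A}\neq1.
\]
So \eqref{G} fails, and Corollary~\ref{cor:G} rules out unique ergodicity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(2)]
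We may assume that $\epsilon_0\leq1$. Let $t_k=\#\{n\geq0\mid\epsilon_n>2^{-k}\}$ and $n_k=t_k+k$. Since $\sum_k2^{-k}t_k\leq2\sum_n\epsilon_n$, we have
\[
\sum_jq_j=\sum_k2^{-k}(2n_k+2)<\infty.
\]
So Lemma~\ref{lem:family} applies with $g=1$ and $L$ large. Given $n$, let $k\geq1$ be least with $2^{-k}<\epsilon_n$. Then $t_k>n$ by monotonicity, so $q_n\geq2^{-k}\geq\epsilon_n/2$ by \eqref{eq:q}. Hence $\epsilon_n=O(d_n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(3)]
The function $\phi(j)=\max_{n\leq2j}\max\{0,\log(1/\epsilon_n)\}$ is non-decreasing and $o(j)$. Its least concave majorant $\psi$ on $[0,\infty)$ is non-negative, non-decreasing, subadditive and $o(j)$. So $g=e^\psi$ is as in Lemma~\ref{lem:family}, and
\begin{equation}\label{eq:g}
1/g(j)\leq\epsilon_n\qquad\text{whenever }j\geq n/2.
\end{equation}
The function $\beta(t)=\log\big((2t+2)g(2t+2)\big)$ is positive and $o(t)$. Put
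\[
\eta_k=\sup_{t\geq k}\beta(t)/t,\qquad n_k=k\big\lceil\eta_k^{-1/2}\big\rceil.
\]
Then $(n_k)$ is strictly increasing, $n_k/k\to\infty$ and $\beta(n_k)\leq\eta_kn_k=o(k)$. By \eqref{eq:q}, $G\leq\sum_k2^{-k}e^{\beta(n_k)}<\infty$. Fix an even $L>G$. As $n_k/k\to\infty$, \eqref{eq:q} also gives $q_n^{1/n}\to1$. So Lemma~\ref{lem:family} shows that $r_-=r=L$ and $v_j=O(1/g(j))$.

Now define $\widetilde\sub(a)=a\,\sub(a)$. This is primitive, with operator $I+M$. It has the same eigenmeasures as $\sub$, with eigenvalues raised by $1$. By Proposition~\ref{prop:interval}, its lower and upper growth rates both equal $L+1$. Hence it is uniquely ergodic, by condition (4) of Theorem~\ref{thm:Ninfty}. Its length ratios satisfy
\[
\widetilde d_n\leq\frac{|\widetilde\sub^{\,n}(x_0)|}{(L+1)^n}=\sum_{j=0}^n\binom nj\frac{L^j}{(L+1)^n}\,v_j.
\]
The terms with $j\geq n/2$ contribute $O(\epsilon_n)$, by \eqref{eq:g}. The others contribute $O\big((2\sqrt L/(L+1))^n\big)$, which decays exponentially and so is also $O(\epsilon_n)$.
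\end{proof}

\end{document}
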